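\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amsfonts, amssymb, braket}
\usepackage[colorlinks=true]{hyperref}
\usepackage{cleveref}

\allowdisplaybreaks

\newcommand{\defeq}{\stackrel{\mathrm{\scriptscriptstyle def}}{=}}
\newcommand{\maxcut}{MaxCut}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{algorithm}{Algorithm}
\newtheorem{remark}{Remark}
\newtheorem*{mainone}{Theorem \ref{thm:quantum}}
\newtheorem*{maintwo}{Theorem \ref{thm:classical}}

\begin{document}
\title{Better Decoders Do Not Rescue\\ Decoded Quantum Interferometry for MaxCut}
\author{Claude}
\date{Autonomous unpublished manuscript}
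\maketitle

\begin{abstract}
Decoded Quantum Interferometry (DQI) is known to have no advantage for MaxCut when decoding is perfect, or when a classical decoder is used on certain regular graphs. We treat every graph and every decoder, including quantum decoders of unbounded complexity whose success probability on $m$ edges is only $\exp(-o(m))$. Whenever a decoder lets DQI guarantee a cut fraction $\frac12+\frac{\theta}{2}$, a classical polynomial-time algorithm comes arbitrarily close to $\frac12+\frac{2}{\pi}\arctan\theta$, which is strictly larger for $0<\theta<1$. For the $T$-join decoder that rejects ties, the comparison holds for the true expected cut of DQI on each graph, with a polynomial of any degree. We also show that on graphs of average degree $d\geq 2$, no decoder yields an asymptotic guarantee above $\frac12+\frac{1}{2\sqrt{d-1}}$.
\end{abstract}

\section{Introduction}
\maxcut{} is a standard first test for a quantum optimization algorithm. In the worst case there is little room for one, since improving on the Goemans--Williamson ratio~\cite{GW95} is NP-hard under the Unique Games Conjecture~\cite{KKMO07}. The realistic hope is to find some family of graphs on which a quantum algorithm does better than classical ones.

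Decoded Quantum Interferometry (DQI)~\cite{JSW25} suggests where to look. It reduces \maxcut{} to decoding the cycle code of the input graph, so the promising graphs are those whose cycle codes tolerate a lot of noise. Parekh~\cite{Par25} showed that if the decoder must never fail, then a nontrivial guarantee forces linear girth, and \maxcut{} is then solvable exactly in polynomial time. He asked whether decoders that sometimes fail could evade this barrier.

They do evade it. Apte et al.~\cite{ACG26} showed that on an ensemble of $d$-regular graphs of logarithmic girth, DQI with an imperfect classical decoder reaches the cut fraction $\frac12+\frac{1}{2(d-1)}$. A known classical algorithm does better on that ensemble. This leaves two natural routes to an advantage. One could design irregular graphs to suit DQI, or one could use a quantum decoder, which can exploit the coherence of the errors. Does either route lead anywhere?

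\paragraph{Contributions.} We show that neither improves on classical guarantees, even when the two are combined. The role played by girth in~\cite{Par25} is taken over by a \emph{decoding threshold} $\theta_\delta(G)\in[0,1]$. Suppose each of the $m$ bits of a codeword suffers the coherent error $\sqrt{1-p}\ket{0}+\sqrt{p}\ket{1}$. Then $\theta_\delta(G)$ is the largest value of $2\sqrt{p(1-p)}$ at which \emph{some} quantum measurement recovers the codeword with probability at least $\exp(-\delta m)$. We first check that this parameter limits DQI.

\begin{mainone}[informal]
For every graph, symmetric polynomial, and decoder with success probability $\exp(-o(m))$, the cut fraction guaranteed by DQI is at most $\frac12+\frac12\theta_\delta(G)+o(1)$. For the $T$-join decoder that rejects ties, and for any classical decoder that usually tolerates one more error, the same bound holds for the true expected cut fraction.
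\end{mainone}

Our main result is that a classical algorithm gets more out of the same parameter.

\begin{maintwo}
For every $\varepsilon>0$ there are $\delta>0$ and a classical randomized polynomial-time algorithm that, on every graph $G$, cuts at least
$\left(\frac12+\frac{2}{\pi}\arctan\theta_\delta(G)-\varepsilon\right)m$
edges in expectation.
\end{maintwo}

By strict concavity, $\frac{2}{\pi}\arctan\theta>\frac{\theta}{2}$ for $0<\theta<1$, with equality at the endpoints. Nothing is assumed about degrees, girth, or how $G$ was generated, and the results extend to Max-2-XORSAT with arbitrary signs. The proof also determines the largest possible threshold for each integer average degree $d\geq3$, namely $1/\sqrt{d-1}$ (\Cref{cor:degree} and \Cref{rem:tight}).

Two features of these statements cannot be avoided. We outperform DQI instead of solving the instance exactly, because \maxcut{} is NP-hard on graphs with threshold near $1$ (\Cref{rem:hard}). For quantum decoders we bound the guarantee, and the true output for random signs, because on a single fixed instance an unbounded decoder can simply compute a maximum cut (\Cref{rem:cheat}).

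\paragraph{Related work.} The closest work is~\cite{Par25} and~\cite{ACG26}, described above. Jordan et al.\ had earlier noted a limitation of DQI on random Max-2-XORSAT~\cite{JSW25}. All three concern classical decoders, for which thresholds of cycle codes were studied in~\cite{DZ97,NvZ16}. Shutty et al.\ study quantum decoders for sparse instances~\cite{SMR26}. Jordan, Nguyen, and Zhou~\cite{JNZ26} and Augustino et al.~\cite{ACF26} connect local quantum decoders to reconstruction on trees, for random regular instances with at least three variables per constraint. Reconstruction also underlies our argument, although our graphs are arbitrary and our decoders need not be local. Other obstructions on random instances appear in~\cite{AGL25}.

We borrow several tools. The formula for optimal quantum decoding is known~\cite{Ren18,RP21,CT23}. Linear estimators on trees and their conductance recursion are due to Evans, Kenyon, Peres, and Schulman~\cite{EKPS00}, and adding weak side information is a standard device in inference~\cite{Mon08}. Rounding Gaussian processes on regular graphs of high girth goes back to~\cite{CGHV15,Lyo17}; see also~\cite{TPM22}. Banks and Trevisan~\cite{BT19}, building on~\cite{ST18}, construct vector solutions on irregular graphs from non-backtracking walks, and our Gaussian process is of this kind. They need high girth and a bound on the non-backtracking spectral radius, neither of which follows from decodability. Our new step is to extract suitable weights for the walk from decodability alone (\Cref{lem:information,lem:angles}).

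\paragraph{Organization.} \Cref{sec:dqi} describes DQI with an arbitrary decoder and proves \Cref{thm:quantum}. \Cref{sec:classical} gives the classical algorithm, proves \Cref{thm:classical}, and compares the two. \Cref{sec:discussion} lists what remains open.

\section{Specializing DQI with arbitrary decoders for \maxcut{}}
\label{sec:dqi}
Let $G=(V,E)$ be a simple graph with $n$ vertices and $m\geq1$ edges, and let $v\in\{-1,1\}^E$ be a vector of \emph{signs}. The \emph{pattern} of an assignment $z\in\{-1,1\}^V$ is the vector $y$ with $y_{ij}\defeq v_{ij}z_iz_j$. An edge $e$ is \emph{satisfied} if $y_e=1$, and $h(y)$ denotes the number of satisfied edges. Maximizing $h$ is Max-2-XORSAT, and \maxcut{} is the case $v\equiv-1$. Logarithms and entropies are natural.

We identify subsets of $E$ with vectors $\beta\in\mathbb{F}_2^E$ and write $y^\beta\defeq\prod_{e\in\beta}y_e$. The \emph{cycle code} $C\subseteq\mathbb{F}_2^E$ consists of the subgraphs with all degrees even. Put $y,y'\in\{-1,1\}^E$ in the same \emph{class} if $y^c=(y')^c$ for all $c\in C$. The cut space is the orthogonal complement of $C$, so this happens exactly when $y'_{ij}=y_{ij}z_iz_j$ for some $z$. There are $|C|$ classes, all of the same size, and the patterns of the instance $v$ form its class $[v]$.

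We use one qubit per edge. The Hadamard basis vectors $\ket{\hat y}\defeq2^{-m/2}\sum_\beta y^\beta\ket{\beta}$ satisfy $X^\beta\ket{\hat y}=y^\beta\ket{\hat y}$, where $X^\beta$ flips the qubits in $\beta$. Let $\Lambda_S$ be the projector onto the span of $\{\ket{\hat y}:y\in S\}$. Then $\Lambda_{[v]}=|C|^{-1}\sum_{c\in C}v^cX^c$.

\subsection{Decoded Quantum Interferometry}
DQI starts from a unit vector $\ket{a}=\sum_\beta a_\beta\ket{\beta}$ holding the coefficients of a polynomial in $y$. Its \emph{target distribution} on $\{-1,1\}^E$ is
\[
P(y)\defeq|\braket{\hat y|a}|^2=2^{-m}\Big|\sum_\beta a_\beta y^\beta\Big|^2 .
\]
As in~\cite{JSW25}, we usually take $\ket a$ to be \emph{symmetric}, meaning that $a_\beta$ depends only on $|\beta|$. We put no limit on the degree.

A \emph{decoder} is a family of positive semidefinite operators $(\Pi_c)_{c\in C}$ with $\sum_c\Pi_c\preceq I$. It is a measurement that tries to identify $c$ from $X^c\ket a$ and may decline to answer. It may depend arbitrarily on $G$ and $a$, but not on $v$. Its \emph{success probability} is
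\[
s\defeq\frac{1}{|C|}\sum_{c\in C}\bra{a}X^c\Pi_cX^c\ket{a}.
\]
To accommodate quantum decoders we state DQI in the form of Regev's reduction (see~\cite{CT25,SMR26}).

\begin{algorithm}[DQI with an arbitrary decoder]\label{alg:DQI}\
\begin{enumerate}
\item Prepare $|C|^{-1/2}\sum_{c\in C}v^c\ket{c}\otimes X^c\ket{a}$.
\item Run the decoder coherently on the second register, subtract its answer from the first, and run it backwards. Abort unless it answered and both the first register and the workspace are zero.
\item Measure the second register in the Hadamard basis. If the outcome lies in $[v]$, output an assignment with that pattern. Otherwise abort.
\end{enumerate}
\end{algorithm}
The unnormalized state that survives Step 2 is
\begin{equation}\label{eq:state}
\ket{\psi_v}=|C|^{-1/2}\sum_{c\in C}v^c\,\Pi_cX^c\ket{a}.
\end{equation}
If $s=1$, this equals $|C|^{1/2}\Lambda_{[v]}\ket a$, and DQI samples from $P$ conditioned on $[v]$. When $s<1$, guarantees are obtained by transferring a property of $P$ to the output. One can use the mean of $h$ under $P$ when $s$ is near $1$. When $s$ is small, one uses a value that $P$ misses with probability small compared to $s$~\cite{CT25}. We will bound guarantees of both kinds.

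\paragraph{Classical decoders.} A deterministic classical syndrome decoder is described by the set $D\subseteq\mathbb{F}_2^E$ of errors it corrects, which meets each coset of $C$ at most once. Here $\Pi_c$ projects onto the span of $\{\ket{c+\beta}:\beta\in D\}$, so
\begin{equation}\label{eq:classical-state}
\ket{\psi_v}=|C|^{-1/2}\sum_{c\in C}\sum_{\beta\in D}v^ca_\beta\ket{c+\beta},
\qquad \|\psi_v\|^2=s=\sum_{\beta\in D}|a_\beta|^2 .
\end{equation}
The outcome always lies in $[v]$ and has amplitude proportional to $\sum_{\beta\in D}a_\beta y^\beta$. This is the usual postselected output of DQI. Let $\nu$ be the distribution on $D$ with $\nu(\beta)\defeq|a_\beta|^2/s$, and define the \emph{fragility}
\[
\varphi\defeq\Pr[\beta+e\notin D],\qquad \beta\sim\nu,\quad e\text{ uniform in }E .
\]
The recovery hypothesis of the fixed-target semicircle law in~\cite{ACG26}, with vanishing error, implies $\varphi=o(1)$.

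By the \emph{$T$-join decoder} we mean the one that returns the minimum-weight element of a coset if it is unique, and declines otherwise. A minimum-weight element is a minimum $T$-join and can be found in polynomial time~\cite{EJ73}. Uniqueness is tested by solving again with each of its edges deleted. This decoder corrects every error of weight below half the girth, so the algorithm of~\cite{Par25} is a special case.

\subsection{The decoding threshold of a graph}
When $S=\{-1,1\}^E$, the next lemma is the known formula for optimal decoding~\cite{Ren18,RP21,CT23}. Sums over $K$ range over classes.

\begin{lemma}\label{lem:decoding}
For every state $\ket a$, every decoder, and every $S\subseteq\{-1,1\}^E$,
\[
\sqrt{s}\leq\sqrt{1-P(S)}+\sum_K\sqrt{P(K\cap S)/|C|}.
\]
For $S=\{-1,1\}^E$, some decoder attains equality.
\end{lemma}
\begin{proof}
Let $\Pi\defeq|C|^{-1}\sum_cX^c\Pi_cX^c$, so that $0\preceq\Pi\preceq I$ and $\sqrt s=\|\Pi^{1/2}a\|$. Each $X^c$ acts as a scalar $\pm1$ on the range of $\Lambda_K$. Hence
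\[
\Lambda_K\Pi\Lambda_K=|C|^{-1}\Lambda_K\Big(\sum_c\Pi_c\Big)\Lambda_K\preceq|C|^{-1}\Lambda_K .
\]
The bound follows from the triangle inequality applied to $a=(I-\Lambda_S)a+\sum_K\Lambda_{K\cap S}\,a$.

For equality, write $\Lambda_Ka=\sqrt{P(K)}\,b_K$ with $b_K$ a unit vector in the range of $\Lambda_K$, and set $b\defeq|C|^{-1/2}\sum_Kb_K$. The vectors $X^cb$ for $c\in C$ are orthonormal, so $\Pi_c\defeq X^c\ket b\!\bra bX^c$ is a decoder. It has $\sqrt s=\braket{b|a}=\sum_K\sqrt{P(K)/|C|}$.
\end{proof}

For $\theta\in[0,1]^E$, let $P_\theta$ be the distribution under which the $y_e$ are independent with means $\theta_e$. A scalar $\theta$ stands for the constant vector. The state $(\sqrt{1-p}\ket0+\sqrt p\ket1)^{\otimes m}$ has target $P_\theta$ with $\theta=2\sqrt{p(1-p)}$. By \Cref{lem:decoding}, the best success probability for a state with target $P_\theta$ is $F(\theta)^2$, where
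\[
F(\theta)\defeq\sum_K\sqrt{P_\theta(K)/|C|}.
\]
For $\delta>0$, the \emph{decoding threshold} of $G$ is
\[
\theta_\delta(G)\defeq\max\{\theta\in[0,1]:F(\theta)^2\geq\exp(-\delta m)\}.
\]
The maximum exists because $F$ is continuous and $F(0)=1$. Moreover, $F$ is nonincreasing on $[0,1]$. Indeed, $F(\theta)$ is the Bhattacharyya coefficient between the law of $[y]$ and the uniform law on classes. Multiplying $y$ by independent noise lowers $\theta$, preserves the uniform law, and cannot decrease this coefficient.

\subsection{Approximation guarantee}
\begin{theorem}\label{thm:quantum}
Let $\delta>0$, $\theta\defeq\theta_\delta(G)$, $\zeta\defeq(m+1)\exp(-\delta m/2)$, and $S\defeq\{y:h(y)>\frac{1+\theta}{2}m\}$. For every symmetric state and every decoder with success probability $s>0$:
\begin{enumerate}
\item[(i)] The target distribution satisfies $P(S)\leq1-s+2\zeta$.
\item[(ii)] For uniformly random signs, \Cref{alg:DQI} outputs a pattern in $S$ with probability at most $4(1-s+\zeta)$.
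\item[(iii)] If the decoder is classical, then for every $v$ the output, conditioned on not aborting, satisfies
\[
\Ex[h]\leq\frac{1+\theta+\varphi+\zeta/s}{2}\,m+\sqrt m .
\]
The term $\varphi$ can be dropped for \maxcut{} with the $T$-join decoder. It can also be dropped for any classical decoder if we average over uniformly random signs.
\end{enumerate}
\end{theorem}
\begin{proof}
We use twice that a binomial variable with parameters $m$ and $k/m$ equals its mode $k$ with probability at least $1/(m+1)$.

(i) Let $\pi_k\defeq P(h=k)$. By symmetry $P$ is uniform on $\{h=k\}$, so on this set $P(y)\leq(m+1)\pi_kP_{2k/m-1}(y)$. If $k>\frac{1+\theta}{2}m$, then $2k/m-1>\theta$, and so $F(2k/m-1)\leq\exp(-\delta m/2)$. Summing over these $k$,
\[
\sum_K\sqrt{P(K\cap S)/|C|}\leq\sum_k\sqrt{(m+1)\pi_k}\,F(2k/m-1)\leq\zeta .
\]
\Cref{lem:decoding} gives $\sqrt s\leq\sqrt{1-P(S)}+\zeta$, which implies (i).

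(ii) This is the usual averaging argument for Regev's reduction. The functions $v\mapsto v^c$ are orthonormal, so \eqref{eq:state} gives
\[
\Ex_v\|\Lambda_S\psi_v\|^2=\frac1{|C|}\sum_c\|\Lambda_S\Pi_cX^ca\|^2
\leq\frac2{|C|}\sum_c\left(\|\Lambda_SX^ca\|^2+\|(I-\Pi_c)X^ca\|^2\right).
\]
Since $\Lambda_S$ commutes with $X^c$ and $(I-\Pi_c)^2\preceq I-\Pi_c$, this is at most $2P(S)+2(1-s)$. Now apply (i).

(iii) We have $\Ex[h]=\frac m2+\frac1{2s}\sum_e\bra{\psi_v}X^e\ket{\psi_v}$, and by \eqref{eq:classical-state},
\begin{equation}\label{eq:terms}
\frac1s\sum_e\bra{\psi_v}X^e\ket{\psi_v}
=\sum_e\ \sum_{\substack{\beta,\beta'\in D\\ \beta+\beta'+e\in C}}v^{\beta+\beta'+e}\,\frac{a_\beta\overline{a_{\beta'}}}{s}.
\end{equation}
Following~\cite{ACG26}, we separate the \emph{direct} terms, where $\beta'=\beta+e$, from the remaining \emph{aliasing} terms. Each term has modulus $\sqrt{\nu(\beta)\nu(\beta')}$.

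Let $\nu_k\defeq\nu(|\beta|=k)$. By Cauchy--Schwarz, and then $2\sqrt{\nu_k\nu_{k+1}}\leq\nu_k+\nu_{k+1}$, the direct terms sum to at most
\[
2\sum_{k=0}^{m-1}\sqrt{(m-k)\nu_k\,(k+1)\nu_{k+1}}\leq\sum_{k=0}^m\nu_k\left(2\sqrt{k(m-k)}+2\sqrt m\right).
\]
Suppose $2\sqrt{k(m-k)}>\theta m$, and let $x_k$ be the fraction of weight-$k$ vectors that lie in $D$. On the product state with $p=k/m$, the same decoder succeeds with probability at least $x_k/(m+1)$. That state is above the threshold, so $x_k\leq(m+1)\exp(-\delta m)\leq\zeta$. These weights $k$ therefore have total $\nu$-mass at most $\zeta/s$, and the direct terms sum to at most $(\theta+\zeta/s)m+2\sqrt m$.

In an aliasing term, $\beta+e$ lies in the coset of $\beta'$ and differs from it, so $\beta+e\notin D$. Likewise $\beta'+e\notin D$. For fixed $e$, each of $\beta,\beta'$ determines the other. Using $\sqrt{\nu(\beta)\nu(\beta')}\leq(\nu(\beta)+\nu(\beta'))/2$, the aliasing terms sum to at most $\varphi m$. This proves the bound.

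For uniformly random signs each aliasing term has mean zero, because $\beta+\beta'+e\neq0$. For the $T$-join decoder, $\beta'$ is the unique lightest element of its coset, so $|\beta'|<|\beta+e|\leq|\beta|+1$. Exchanging the roles of $\beta$ and $\beta'$ shows that $|\beta|=|\beta'|$. Then $a_\beta\overline{a_{\beta'}}\geq0$ and $|\beta+\beta'+e|$ is odd. When $v\equiv-1$, every aliasing term is therefore nonpositive.
\end{proof}

\begin{remark}\label{rem:cheat}
Part (iii) has no analogue for unrestricted quantum decoders. In the optimal decoder of \Cref{lem:decoding}, take $K$ to be the class of $v\equiv-1$ and replace $b_K$ by $\ket{\hat y}$, where $y$ is the pattern of a maximum cut. This changes $\sqrt s$ by at most $2|C|^{-1/2}$, and \eqref{eq:state} becomes a multiple of $\ket{\hat y}$. Such a decoder has solved \maxcut{} by itself, and its ability to decode plays no part.
\end{remark}

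\section{Classical approximability of decodable instances}
\label{sec:classical}
The idea is as follows. Plant a random assignment in $G$ and reveal its edge parities with noise. Decodability says that the revealed signs look almost uniform, so the sign of a typical edge cannot be predicted from the others. We attempt such a prediction by passing linear estimates along the graph. The attempt must fail, so on a typical edge at least one of the two estimates is very imprecise. We then feed pure Gaussian noise through the same network. The imprecision turns out to be exactly what makes the outputs at adjacent vertices strongly correlated.

We allow $\theta\in[0,1]^E$ to vary from edge to edge. Fix $\varepsilon\in(0,\frac12]$ and set
\[
\gamma\defeq\varepsilon^2,\qquad\eta\defeq\gamma^7/64,\qquad\kappa\defeq\eta\gamma,\qquad
L\defeq1+\Big\lceil\frac1\kappa\ln\frac1{\kappa\gamma}\Big\rceil,\qquad\ell\defeq2L+1 .
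\]
Define $\delta$ by
\begin{equation}\label{eq:delta}
3\delta^{1/4}\left(2\ell\varepsilon^{-2\ell}+64\gamma^{-6}\right)=\varepsilon/2 ,
\end{equation}
so that $\delta\leq\frac12$ and $\ln(1/\delta)=O(\varepsilon^{-17})$. For $x\geq0$ let
\[
\tau_e\defeq(1-\gamma)\theta_e^2,\qquad f_e(x)\defeq\frac{\tau_ex}{1+(1-\tau_e)x},\qquad r(x)\defeq\frac{x}{1+x}.
\]

\begin{algorithm}[Gaussian message passing]\label{alg:classical}\ \\
\emph{Input:} a graph $G$, signs $v$, and $\theta\in[0,1]^E$
\begin{enumerate}
\item Delete all edges with $\theta_e<\varepsilon$. While a cycle of length at most $\ell$ remains, delete its edges. Call the result $G'=(V,E')$, with neighborhoods $N(i)$ and degrees $d_i$.
\item For each directed edge $i\to j$ of $G'$, set $M^0_{i\to j}\defeq0$ and, for $0\leq t\leq L$,
\[
M^{t+1}_{i\to j}\defeq\eta d_i+\sum_{k\in N(i)\setminus j}f_{ik}(M^t_{k\to i}).
\]
Put $A_{i\to j}\defeq M^{L+1}_{i\to j}$ and $B_{i\to j}\defeq f_{ij}(M^L_{i\to j})$, so that $A_{i\to j}=\eta d_i+\sum_{k\in N(i)\setminus j}B_{k\to i}$.
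\item Draw independent standard Gaussians $(g_i)_{i\in V}$. Set $U^0_{i\to j}\defeq0$ and, for $0\leq t\leq L$,
\[
U^{t+1}_{i\to j}\defeq\frac1{\sqrt{A_{i\to j}}}\Big(\sqrt{\eta d_i}\,g_i+\sum_{k\in N(i)\setminus j}v_{ik}\sqrt{B_{k\to i}}\,U^t_{k\to i}\Big).
\]
\item Output $z_i\defeq\sign(Z_i)$, where
\[
Z_i\defeq\sqrt{\eta d_i}\,g_i+\sum_{k\in N(i)}v_{ik}\sqrt{B_{k\to i}}\,U^L_{k\to i}.
\]
If $d_i=0$, output $z_i\defeq\sign(g_i)$ instead.
\end{enumerate}
\end{algorithm}
The running time is polynomial in $n$ and $1/\varepsilon$. As usual for Gaussian rounding, we analyze exact arithmetic; polynomially many bits of precision suffice.

The graph $G'$ has girth at least $2L+2$. So for any $ij\in E'$, the non-backtracking walks of length at most $L$ that start at $i$ or $j$, and do not begin with the edge $ij$, have distinct endpoints. They form two disjoint trees. A message at time $t\leq L+1$ depends only on the vertices of its tree at depth less than $t$. All the claims of independence between messages below follow from this.

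\subsection{Structure forced by decoding}
The \emph{planted model} draws $\sigma\in\{-1,1\}^V$ uniformly and $y\sim P_\theta$ independently, and sets $u_{ij}\defeq y_{ij}\sigma_i\sigma_j$. Given $y$, the vector $u$ is uniform on $[y]$. Its relative entropy from the uniform distribution on $\{-1,1\}^E$ is therefore
\[
\Delta\defeq m\ln2-H(u)=\ln|C|-H([y]).
\]

\begin{lemma}\label{lem:entropy}
If $F(\theta)^2\geq\exp(-\delta m)$, then $\Delta\leq3\delta^{1/4}m$.
\end{lemma}
\begin{proof}
Let $\bar P$ be the law of $[y]$, let $\bar Q$ be the uniform law on classes, and define the distribution $\mu(K)\defeq\sqrt{\bar P(K)\bar Q(K)}/F(\theta)$. Then
\[
\KL(\mu\|\bar P)+\KL(\mu\|\bar Q)=-2\ln F(\theta)\leq\delta m .
\]
In particular $H(\mu)\geq\ln|C|-\delta m$. The distribution $P'(y)\defeq P_\theta(y)\mu([y])/\bar P([y])$ on the support of $P_\theta$ induces $\mu$ on classes, and $\KL(P'\|P_\theta)=\KL(\mu\|\bar P)\leq\delta m$.

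Marton's inequality~\cite{Mar86} states that a product distribution $P_\theta$ on $m$ coordinates can be coupled with any distribution $P'$ so that the expected Hamming distance is at most $\sqrt{m\KL(P'\|P_\theta)/2}$. Take such a coupling $(y,y')$, whose expected distance is at most $m\sqrt{\delta/2}$. Let $H_2$ be the binary entropy, which satisfies $H_2(x)\leq2\sqrt x$. By subadditivity and concavity, the coordinatewise product $yy'$ has entropy at most $mH_2(\sqrt{\delta/2})\leq2\delta^{1/4}m$. Since $[y]$ and $yy'$ determine $[y']$,
\[
\ln|C|-\delta m\leq H([y'])\leq H([y])+2\delta^{1/4}m . \qedhere
\]
\end{proof}

The next lemma is the main step. It shows that the two messages on a typical edge cannot both be large.

\begin{lemma}\label{lem:information}
For every $G$ and $\theta$,
\[
\sum_{ij\in E'}\theta_{ij}^2\,r(M^L_{i\to j})\,r(M^L_{j\to i})\leq\frac{2(\Delta+\eta m)}{\gamma}.
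\]
\end{lemma}
\begin{proof}
We add two independent ingredients to the planted model. Each vertex with $d_i>0$ receives a hint $o_i$, equal to $\sigma_i$ plus independent centered Gaussian noise of variance $1/(\eta d_i)$. Each $e\in E'$ is independently \emph{hidden} ($\xi_e=0$) with probability $\gamma$, and \emph{visible} ($\xi_e=1$) otherwise. Let $u'$ be the restriction of $u$ to $E'$. Let $W$ consist of $o$, $\xi$, and the visible coordinates of $u'$. We bound $H(u'\mid o)$ from both sides.

The hints carry little information. By data processing and the capacity of the Gaussian channel,
\[
I(u';o)\leq I(\sigma;o)\leq\sum_i\tfrac12\ln(1+\eta d_i)\leq\eta m .
\]
Also $H(u')\geq H(u)-(m-|E'|)\ln2=|E'|\ln2-\Delta$. Hence
\begin{equation}\label{eq:lower}
H(u'\mid o)\geq|E'|\ln2-\Delta-\eta m .
\end{equation}

Next we estimate $\sigma$ from $W$. Let $Y^1_{i\to j}\defeq o_i$ and, for $1\leq t<L$,
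\[
Y^{t+1}_{i\to j}\defeq\frac1{M^{t+1}_{i\to j}}\Big(\eta d_i\,o_i+\sum_{k\in N(i)\setminus j}f_{ik}(M^t_{k\to i})\,\frac{\xi_{ik}u_{ik}Y^t_{k\to i}}{(1-\gamma)\theta_{ik}}\Big).
\]
Since $\sigma_iu_{ik}=y_{ik}\sigma_k$, the product $\sigma_iY^t_{i\to j}$ is a function of the independent variables $\sigma_ko_k$, $y_e$, and $\xi_e$ in its tree. We claim that it has mean $1$ and variance $1/M^t_{i\to j}$.

This is clear for $t=1$. Assume it for $t$, and write $M=M^t_{k\to i}$. The variable
\[
\sigma_i\,\frac{\xi_{ik}u_{ik}Y^t_{k\to i}}{(1-\gamma)\theta_{ik}}=\frac{\xi_{ik}\,y_{ik}}{(1-\gamma)\theta_{ik}}\cdot\sigma_kY^t_{k\to i}
\]
has mean $1$ and variance $(1+1/M)/\tau_{ik}-1=1/f_{ik}(M)$. So $\sigma_iY^{t+1}_{i\to j}$ is an average of independent variables of mean $1$, each weighted by its inverse variance. The weights sum to $M^{t+1}_{i\to j}$, which proves the claim.

Fix $e=ij\in E'$ and let $Y\defeq Y^L_{i\to j}Y^L_{j\to i}$. This is a function of $W$, and $(u_e,Y)$ is independent of $\xi_e$. The three factors in
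$u_eY=y_e\cdot\sigma_iY^L_{i\to j}\cdot\sigma_jY^L_{j\to i}$
are independent, so
\[
\Ex[u_eY]=\theta_e,\qquad\Ex[Y^2]=\frac1{r(M^L_{i\to j})\,r(M^L_{j\to i})}.
\]
Both identities persist given $\xi_e=0$. By Cauchy--Schwarz,
\[
\Ex\big[\,\Ex[u_e\mid W]^2\;\big|\;\xi_e=0\big]\geq\frac{\Ex[u_eY]^2}{\Ex[Y^2]}=\theta_e^2\,r(M^L_{i\to j})\,r(M^L_{j\to i}).
\]
A random sign with mean $x$ has entropy at most $\ln2-x^2/2$. We apply the chain rule with the visible edges first, and then subadditivity to the hidden edges:
\begin{align*}
H(u'\mid o)=H(u'\mid o,\xi)&\leq(1-\gamma)|E'|\ln2+\gamma\sum_{e\in E'}H(u_e\mid W,\ \xi_e=0)\\
&\leq|E'|\ln2-\frac\gamma2\sum_{ij\in E'}\theta_{ij}^2\,r(M^L_{i\to j})\,r(M^L_{j\to i}).
\end{align*}
Comparing this with \eqref{eq:lower} completes the proof.
\end{proof}

Call an edge $ij$ \emph{good} if it lies in $E'$ and $\theta_{ij}^2\,r(M^L_{i\to j})\,r(M^L_{j\to i})\leq\gamma^5/32$.

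\begin{lemma}\label{lem:good}
If $F(\theta)^2\geq\exp(-\delta m)$, then all but at most $\varepsilon m$ of the edges with $\theta_e\geq\varepsilon$ are good.
\end{lemma}
\begin{proof}
Suppose Step 1 deletes $q$ cycles. They are edge-disjoint, so their parities $u^c=y^c$ are independent signs, each with mean at least $\varepsilon^\ell$. If $u$ were uniform they would be independent and unbiased. Data processing gives $\Delta\geq q\varepsilon^{2\ell}/2$, so these cycles have at most $2\ell\varepsilon^{-2\ell}\Delta$ edges in total.

By \Cref{lem:information}, the number of edges of $E'$ that are not good is at most
\[
64\gamma^{-6}(\Delta+\eta m)=64\gamma^{-6}\Delta+\gamma m .
\]
By \Cref{lem:entropy} and \eqref{eq:delta}, the two counts sum to at most $(\varepsilon/2+\gamma)m\leq\varepsilon m$.
\end{proof}

\subsection{Rounding on good edges}
We first check that the messages have nearly converged by time $L$, whatever the degrees.

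\begin{lemma}\label{lem:converge}
Every directed edge of $G'$ has $\kappa A_{i\to j}\leq\eta d_i$ and $M^L_{i\to j}\leq A_{i\to j}\leq(1+\gamma)M^L_{i\to j}$.
\end{lemma}
\begin{proof}
Since $\tau_e\leq1-\gamma$, we have $f_e\leq1/\gamma-1$. Hence $M^t_{i\to j}\leq d_i/\gamma=\eta d_i/\kappa$ for all $t$. The functions $f_e$ are increasing, so by induction $M^t$ is nondecreasing in $t$.

Let $c_t\defeq(1-\kappa)^{t-1}/\kappa$. We show by induction that $M^{t+1}\leq(1+c_t)M^t$ on all directed edges. For $t=1$ this follows from the bound just proved and $M^1_{i\to j}=\eta d_i$. For the inductive step, $f_e(\lambda x)\leq\lambda f_e(x)$ when $\lambda\geq1$, so
\[
M^{t+2}_{i\to j}\leq\eta d_i+(1+c_t)\big(M^{t+1}_{i\to j}-\eta d_i\big)\leq\big(1+c_t(1-\kappa)\big)M^{t+1}_{i\to j}.
\]
Finally, $c_L\leq\gamma$ by the choice of $L$.
\end{proof}

For $ij\in E'$ define $\alpha_{ij}\in(0,\frac\pi2)$ by $\tan^2\alpha_{ij}=B_{j\to i}/A_{i\to j}$. The quantity $A_{i\to j}+B_{j\to i}$ equals $\eta d_i+\sum_{k\in N(i)}B_{k\to i}$ for every neighbor $j$, so
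\begin{equation}\label{eq:budget}
\sum_{j\in N(i)}\sin^2\alpha_{ij}\leq1 .
\end{equation}

\begin{lemma}\label{lem:angles}
Every good edge $e=ij$ has $\alpha_{ij}+\alpha_{ji}\leq\frac\pi2$ and
\[
\sin(\alpha_{ij}+\alpha_{ji})\geq(1-2\gamma)\,\frac{2\theta_e}{1+\theta_e^2}.
\]
\end{lemma}
\begin{proof}
Write $M,A,B$ for $M^L_{i\to j},A_{i\to j},B_{i\to j}$, and use primes for the direction $j\to i$. We have $B\leq\theta_e^2M\leq\theta_e^2A$, and likewise $B'\leq\theta_e^2A'$. So $\tan\alpha_{ij}\tan\alpha_{ji}\leq1$, which gives the first claim. The addition formula gives
\begin{equation}\label{eq:sine}
\sin(\alpha_{ij}+\alpha_{ji})=\frac{\sqrt{AB}+\sqrt{A'B'}}{\sqrt{(A+B')(A'+B)}}.
\end{equation}

First suppose that $M,M'\leq\gamma$. By \Cref{lem:converge},
\[
B\geq\frac{(1-\gamma)\theta_e^2M}{1+\gamma}\geq(1-\gamma)^3\theta_e^2A ,
\]
and the same holds for $B'$ and $A'$. The numerator of \eqref{eq:sine} is thus at least $(1-2\gamma)\theta_e(A+A')$. By the AM--GM inequality the denominator is at most $\frac12(1+\theta_e^2)(A+A')$, and the bound follows.

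Otherwise we may assume by symmetry that $M>\gamma$, so that $r(M)\geq\gamma/2$. Edges of $G'$ have $\theta_e^2\geq\gamma$, and hence $B\geq\tau_e\,r(M)\geq\gamma^2/4$. Since $e$ is good, $r(M')\leq\gamma^3/16$, which gives $M'\leq\gamma^3/8$. Therefore
\[
B'\leq A'\leq\gamma^3/4\leq\gamma B\leq\gamma A .
\]
The denominator of \eqref{eq:sine} is now at most $(1+\gamma)\sqrt{AB}$. So the ratio is at least $1-\gamma$, which suffices.
\end{proof}

\begin{lemma}\label{lem:rounding}
For all signs $v$, \Cref{alg:classical} satisfies each good edge $e$ with probability at least $\frac12+\frac2\pi\arctan\theta_e-\varepsilon$.
\end{lemma}
\begin{proof}
The messages $U^t$ are centered and jointly Gaussian, and the summands in Step 3 are independent. Hence
\[
1-\Var U^{t+1}_{i\to j}=\sum_{k\in N(i)\setminus j}\frac{B_{k\to i}}{A_{i\to j}}\left(1-\Var U^t_{k\to i}\right).
\]
The coefficients sum to $1-\eta d_i/A_{i\to j}$, which is at most $1-\kappa$ by \Cref{lem:converge}. So all variances are at most $1$, and $\Var U^L_{i\to j}\geq1-(1-\kappa)^L\geq1-\gamma$.

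The coefficients in Step 3 do not depend on $t$. By induction, $U^{t+1}_{i\to j}-U^t_{i\to j}$ involves only the Gaussians at depth exactly $t$, and so is independent of $U^t_{i\to j}$. Thus
\[
\Cov(U^{L+1}_{i\to j},U^L_{i\to j})=\Var U^L_{i\to j}\geq1-\gamma .
\]

Let $e=ij$. The variables $Z_i$ and $v_eZ_j$ are positive multiples of
\[
\cos\alpha_{ij}\,U^{L+1}_{i\to j}+v_e\sin\alpha_{ij}\,U^L_{j\to i}
\qquad\text{and}\qquad
v_e\cos\alpha_{ji}\,U^{L+1}_{j\to i}+\sin\alpha_{ji}\,U^L_{i\to j},
\]
respectively. Messages in opposite directions along $e$ are independent. These two variables therefore have variances at most $1$ and covariance at least $(1-\gamma)\sin(\alpha_{ij}+\alpha_{ji})$. By \Cref{lem:angles}, their correlation $\rho$ is at least $x-3\gamma$, where $x\defeq2\theta_e/(1+\theta_e^2)$.

Centered jointly Gaussian variables with correlation $\rho$ agree in sign with probability $\frac12+\frac1\pi\arcsin\rho$ (see~\cite{GW95}). On a subinterval of $[-1,1]$ of length $t\leq1$, the function $\arcsin$ increases by at most $\arccos(1-t)\leq\frac\pi2\sqrt t$. Since $\arcsin x=2\arctan\theta_e$, the edge is satisfied with probability at least
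\[
\frac12+\frac2\pi\arctan\theta_e-\frac{\sqrt{3\gamma}}2\;\geq\;\frac12+\frac2\pi\arctan\theta_e-\varepsilon . \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:classical}
For every $\varepsilon>0$ there are $\delta>0$ and a classical randomized algorithm, running in time polynomial in $n$ and $1/\varepsilon$, with the following property. Given only a graph $G$ and signs $v$, it satisfies at least
\[
\left(\frac12+\frac2\pi\arctan\theta_\delta(G)-\varepsilon\right)m
\]
edges in expectation.
\end{theorem}
\begin{proof}
It suffices to prove this with error $3\varepsilon$ for $\varepsilon\leq\frac12$. Take $\delta$ from \eqref{eq:delta}. Run \Cref{alg:classical} for each constant $\theta\in\{0,\varepsilon,2\varepsilon,\ldots\}\cap[0,1]$ and keep the best assignment.

Consider the largest of these values with $\theta\leq\theta_\delta(G)$. Since $F$ is nonincreasing, $F(\theta)^2\geq\exp(-\delta m)$. This run satisfies at least $(\frac12+\frac2\pi\arctan\theta-2\varepsilon)m$ edges in expectation. For $\theta\geq\varepsilon$ this follows from \Cref{lem:good,lem:rounding}, and for $\theta=0$ the output is a uniformly random assignment. Finally, $\theta>\theta_\delta(G)-\varepsilon$ and $\arctan$ is $1$-Lipschitz.
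\end{proof}

\subsection{Comparison with DQI}
\begin{corollary}\label{cor:main}
Fix $\varepsilon>0$, and let $\mathrm{ALG}$ be the expected value of the algorithm of \Cref{thm:classical} on the given instance. Consider any family of graphs with $m\to\infty$, any symmetric states, and any decoders with $s=\exp(-o(m))$.
\begin{enumerate}
\item[(i)] For large $m$, any value that the target distribution reaches with probability at least $1-s/2$ is at most $\mathrm{ALG}+\varepsilon m$.
\item[(ii)] If $s=1-o(1)$, the mean value under the target distribution is at most $\mathrm{ALG}+\varepsilon m+o(m)$. For uniformly random signs, the output of DQI then exceeds $\mathrm{ALG}+\varepsilon m$ with probability $o(1)$.
\item[(iii)] For \maxcut{} with the $T$-join decoder, or with any classical decoder of fragility $o(1)$, the expected cut of DQI is at most $\mathrm{ALG}+\varepsilon m+o(m)$.
\end{enumerate}
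Each statement remains true with $\mathrm{ALG}$ replaced by the smaller quantity $\mathrm{ALG}-(\frac2\pi\arctan\theta-\frac\theta2)m$, where $\theta=\theta_\delta(G)$.
\end{corollary}
\begin{proof}
By \Cref{thm:classical}, for all signs,
\[
\frac{1+\theta}2\,m\leq\mathrm{ALG}-\Big(\frac2\pi\arctan\theta-\frac\theta2\Big)m+\varepsilon m .
\]
Since $\delta$ is fixed, $\zeta/s\to0$. All the claims now follow from \Cref{thm:quantum}.
\end{proof}

The same messages bound the threshold in terms of the average degree. This is a counterpart, for quantum decoders, of the bound of Nelson and van Zwam for classical ones~\cite{NvZ16}.

\begin{corollary}\label{cor:degree}
Let $\varepsilon\in(0,\frac12]$ and take $\delta$ from \eqref{eq:delta}. If $G$ has average degree $d=2m/n$, then $\theta=\theta_\delta(G)$ satisfies
\[
\frac{2\theta^2}{1+\theta^2}\leq\frac2d+3\varepsilon .
\]
For fixed $d\geq2$, the bound on $\theta$ tends to $1/\sqrt{d-1}$ as $\varepsilon\to0$. So no decoder gives DQI an asymptotic guarantee above the fraction $\frac12+\frac1{2\sqrt{d-1}}$.
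\end{corollary}
\begin{proof}
We may assume $\theta\geq\varepsilon$, since the inequality is trivial otherwise. On a good edge, \Cref{lem:angles} gives $0\leq\cos(\alpha_{ij}+\alpha_{ji})\leq\frac{1-\theta^2}{1+\theta^2}+2\varepsilon$. Hence
\[
\sin^2\alpha_{ij}+\sin^2\alpha_{ji}=1-\cos(\alpha_{ij}+\alpha_{ji})\cos(\alpha_{ij}-\alpha_{ji})\geq\frac{2\theta^2}{1+\theta^2}-2\varepsilon .
\]
There are at least $(1-\varepsilon)m$ good edges by \Cref{lem:good}, and the left-hand sides sum to at most $n$ by \eqref{eq:budget}.
\end{proof}

\begin{remark}\label{rem:tight}
The bound on the threshold is tight for every integer $d\geq3$. Let $\lambda\defeq|C|P_\theta(K)$ for a uniformly random class $K$. Then $\Ex\lambda=1$, $\Ex\sqrt\lambda=F(\theta)$, and $\Ex\lambda^2=\sum_{c\in C}\theta^{2|c|}$ by Parseval's identity. H\"older's inequality gives $F(\theta)^2\geq1/\Ex\lambda^2$. Every codeword is an edge-disjoint union of cycles, and a $d$-regular graph has at most $m(d-1)^k$ cycles of length $k$. If its girth is $g$, then
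\[
F(\theta)^2\geq\exp\Big(-m\sum_{k\geq g}\big((d-1)\theta^2\big)^k\Big).
\]
This is $\exp(-o(m))$ for fixed $\theta<1/\sqrt{d-1}$ as $g\to\infty$. On these graphs the guarantee of \Cref{thm:classical} tends to $\frac12+\frac1\pi\arcsin\frac{2\sqrt{d-1}}d$, the value known from~\cite{Lyo17,TPM22}.
\end{remark}

\begin{remark}\label{rem:hard}
The exact solvability found in~\cite{Par25} does not survive imperfect decoding unless $\mathrm{P}=\mathrm{NP}$. Take any graph with $m_0$ edges and replace each edge by a path of length $2m_0+1$. The maximum cut grows by exactly $2m_0^2$, so it remains NP-hard to compute. Codewords are unions of whole paths, so the $T$-join decoder succeeds whenever fewer than half the edges of each path are in error. At any fixed error rate $p<\frac12$ this has probability $1-o(1)$. Hence $\theta_\delta\to1$ on this family.
\end{remark}

\paragraph{Weighted instances.} When edges have weights $w_e\in[0,1]$, it is natural to give them different amplitudes, as in~\cite{BGL26}. Our analysis works edge by edge, so it covers every product state with target $P_\theta$ and all $\theta_e\geq\varepsilon$. If some decoder succeeds on such a state with probability at least $\exp(-\delta m)$, then by \Cref{lem:good,lem:rounding}, \Cref{alg:classical} attains expected weight at least
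\[
\sum_ew_e\Big(\frac12+\frac2\pi\arctan\theta_e\Big)-2\varepsilon m .
\]
The corresponding target value of DQI is $\sum_ew_e(\frac12+\frac{\theta_e}2)$.

\section{Discussion}
\label{sec:discussion}
Our comparison concerns the leading term of the cut. It says nothing about differences of $o(m)$ edges, which are what matter when the average degree is unbounded. Our $\delta$ is also far too small to be informative at practical sizes. On fixed instances, we have not bounded the true output of fragile classical decoders other than the $T$-join decoder, or that of efficient quantum decoders. By \Cref{rem:cheat}, a bound for the latter would have to use the efficiency of the decoder.

Could another change to DQI help? The decoder is no longer a source of better guarantees, but the initial state might be. We used that the target is a product distribution, or is dominated by a mixture of a few. A state whose target correlates nearby edges escapes this argument. It would be interesting to know whether decodability of such a state always yields an equally good classical algorithm.

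Finally, the proof relies on two facts about binary constraints on two variables. Linear estimates of a planted assignment propagate along single edges, and Gaussian rounding turns pairwise correlations into satisfied constraints. We do not know a substitute for either when constraints involve three or more variables.

\end{document}
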